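# Extremal sets of points for adjoint systems and unitary representations

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper extends the Serre construction to varieties of arbitrary dimension $n$, for sets of points at the numerical limit of the vanishing theorems. From the failure of such a set to impose independent conditions on $|K_X+L|$ we recover a vector bundle of rank $n$ and a representation of the fundamental group in $\mathrm{PU}(n)$.

Throughout, $X$ is a smooth complex projective variety of dimension $n\ge 2$, $L$ is an ample line bundle, and $Z=\{x_1,\dots ,x_r\}$ is a nonempty set of points. Let $\pi\colon Y\to X$ be the blow-up of $Z$, with exceptional divisor $E=\sum E_i$, and put
$$P=\pi^*L-nE .$$
We call $Z$ *superabundant* if it does not impose independent conditions on $|K_X+L|$. For $r=1$ this means that $Z$ is a base point.

We call $Z$ *tame* if $P$ has a singular metric of semipositive curvature whose multiplier ideal is trivial along $E$. For instance, $Z$ is tame if some divisor in $|kL|$, $k\ge 2$, has an ordinary point of multiplicity $nk$ at every $x_i$.

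A bundle $V$ of rank $n$ is *unitary projectively flat* if $\mathbb P(V)$ is defined by a representation $\pi_1(X)\to \mathrm{PU}(n)$.

**Theorem 0.1.** *Assume that $r\le L^n/n^n$. The following are equivalent:*

1. *$Z$ is tame and superabundant.*
2. *$Z$ is the zero scheme of a section of a unitary projectively flat bundle $V$ of rank $n$ with $\det V\simeq L$.*

*If they hold, then $r=L^n/n^n$.*

The implication from 2 to 1 comes from the residue theorem of Griffiths and Harris ([GH]; see [EL] for extensions). On a surface one can go back: the Serre construction gives a bundle of rank 2, and if $L^2=4r$ and the bundle is stable, Donaldson's theorem gives a representation. In this way Kotschick [Ko] and Catanese and Tovena [CT] related bicanonical base points for $K^2=4$ to the fundamental group. Langer [La] showed that such a base point has Seshadri constant 2, and he related the clusters contracted by the tricanonical map of a Campedelli surface to torsion and to $\mathrm{SU}(2)$-representations.

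For $n\ge3$ a superabundant set gives only a class in $\operatorname{Ext}^{n-1}(\mathcal I_Z\otimes L,\mathcal O_X)$, so this argument has no bundle to start from. We know of no earlier form of Theorem 0.1 in dimension three or more. The recent proof of Fujita's freeness conjecture [OA] concerns $K_X+mH$ with $m\ge n+1$. The case $r=1$, $L=nH$, $H^n=1$ of Theorem 0.1 lies just outside that range.

The theorem has two consequences whose statements are purely algebraic. In the first one tameness is automatic.

**Theorem 0.2.** *Assume that $r\le L^n/n^n$ and that*
$$\sum_{i}\operatorname{mult}_{x_i}W<\frac{L^d\cdot W}{n^d}$$
*for every subvariety $W\subset X$ of dimension $d$, $0<d<n$. Then $Z$ is superabundant if and only if it satisfies condition 2 of Theorem 0.1. In that case the representation is irreducible and has infinite image.*

**Theorem 0.3.** *Let $X$ be simply connected and let $r\le L^n/n^n$. Let $D\in |kL|$, $k\ge2$, have an ordinary point of multiplicity $nk$ at every point of $Z$. If $Z$ is superabundant, then $L\simeq nH$ for a line bundle $H$, and $Z$ is the complete intersection of $n$ sections $s_1,\dots,s_n$ of $H$. Moreover, the equation of $D$ is a form of degree $nk$ in $s_1,\dots ,s_n$.*

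In $\mathbb P^n$, hypersurfaces of this shape are known examples with nontrivial Alexander polynomial (see [Kl]). Theorem 0.3 characterizes them.

Our proof finds the representation first and the bundle afterwards. The hard Lefschetz theorem of Demailly, Peternell and Schneider, completed by Wu, gives a foliation by curves on $Y$ transverse to $E$. We show that the Monge–Ampère equation on $E$ can be solved compatibly with the holonomy of this foliation. A variational argument then shows that the holonomy preserves a Fubini–Study metric.

We do not describe the sets that are not tame. Example 6.4(3) shows that non-unitary bundles must be allowed there, and Conjecture 6.5 states what we expect.

## 1. Preliminaries

**1.1.** We write $L$ also for $\pi^*L$. A metric on a line bundle is denoted by its local weight $\varphi$, so that a frame has squared norm $e^{-\varphi}$ and $dd^c\varphi$ represents the first Chern class. The metric is *psh* if its weights are plurisubharmonic, and $\mathcal I(\varphi)$ is its multiplier ideal. Let $\mathcal C$ be the set of psh metrics on $P$. Modulo constants it is compact in $L^1$.

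We use freely Nadel's vanishing theorem, Skoda's integrability theorem, the Skoda–El Mir extension theorem and Yau's theorem. We also use strong openness [GZ]: $\mathcal I(p\varphi)=\mathcal I(\varphi)$ for some $p>1$.

Since $K_Y+P+E=\pi^*(K_X+L)$, there is an exact sequence
$$0\to \mathcal O_Y(K_Y+P)\to \mathcal O_Y(\pi^*(K_X+L))\to \mathcal O_E(K_E+P)\to0. \tag{1}$$
Here $P|_{E_i}\simeq -K_{E_i}$, so $\Sigma=H^0(E,K_E+P)$ has dimension $r$. The set $Z$ is superabundant if and only if the coboundary $\delta\colon\Sigma\to H^1(Y,K_Y+P)$ is nonzero.

**Theorem 1.2** ([DPS, Theorem 2.1.1], [Wu, Theorems 2 and 3]). *Let $\omega$ be a Kähler form on $Y$ and let $\varphi\in\mathcal C$. Every class in $H^1(Y,\mathcal O(K_Y+P)\otimes\mathcal I(\varphi))$ is represented by $\theta\wedge\omega$ for a unique*
$$\theta\in H^0(Y,\Omega_Y^{n-1}\otimes P\otimes \mathcal I(\varphi))$$
*satisfying $\partial\theta=\partial\varphi\wedge\theta$ in the sense of currents. Among the smooth representatives with coefficients in $\mathcal I(\varphi)$, the form $\theta\wedge\omega$ has the least $L^2(e^{-\varphi})$ norm.*

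The last assertion is contained in the construction: from any such representative $\beta$ it produces $\theta$ with $\|\theta\wedge\omega\|=\|\theta\|\le\|\beta\|$ (see [Wu, Section 3]). Applying $\bar\partial$ to the equation for $\theta$ gives $dd^c\varphi\wedge\theta=0$.

**Theorem 1.3.** *Let $T$ be a closed positive $(1,1)$-current in a nef class $\alpha$ on a projective manifold of dimension $m$.*

1. ([Bo, Section 4]) *Its absolutely continuous part satisfies $\int T_{ac}^m\le\alpha^m$.*
2. ([De, Theorem 1.7]) *Let $W$ have the largest dimension $d$ among the subvarieties along which $T$ has positive generic Lelong number, and let $\nu$ be that number. Then $\nu^{m-d}\alpha^d\cdot W\le\alpha^m$.*

Part 2 is Demailly's self-intersection inequality, in the case where the first $m-d$ jumping values vanish, intersected with $\alpha^d$.

**1.4.** Fix a continuous psh metric $\psi_0$ on the anticanonical bundle of $\mathbb P^{n-1}$, and write the other psh metrics as $\psi_0+u$. Let $\mathrm{MA}(u)$ be the non-pluripolar product $\langle (dd^c(\psi_0+u))^{n-1}\rangle$ divided by $n^{n-1}$. Let $\mathcal E$ be the Monge–Ampère energy, normalized by $\mathcal E(0)=0$ and $\mathcal E(u+c)=\mathcal E(u)+c$. Let $\mu_0$ be the probability measure proportional to $e^{-\psi_0}$. For $u$ of finite energy and $0<t\le1$ put
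$$f_u(t)=\log\int e^{-tu}d\mu_0,\qquad \mu_{t,u}=e^{-tu-f_u(t)}\mu_0,\qquad D_t(u)=-\frac{f_u(t)}t-\mathcal E(u).$$
The function $f_u$ is convex, $f_u(0)=0$, and $D_t(u+c)=D_t(u)$. We need the following facts.

(a) Let $\mu$ be a probability measure with density in $L^p$, $p>1$. The equation $\mathrm{MA}(u)=\mu$ has a unique solution up to a constant. It is continuous and depends continuously on the density in $L^p$ ([Kł], [Di]). Up to a constant it is the only maximizer of $\mathcal E(u)-\int u\,d\mu$ ([BBGZ, Theorem A]).

(b) The energy is upper semicontinuous, and $\mathcal E(u)\ge\int u\,\mathrm{MA}(u)$ for bounded $u$ ([BBGZ, Section 2]). On functions of finite energy the map $u\mapsto e^{-u}$ is continuous from $L^1$ to every $L^p$, $p<\infty$ ([BBEGZ, Section 1]). By Skoda's theorem there is $t_0\in(0,\frac12)$ such that $f_u(t_0)$ is bounded above on the set $\sup u=0$.

(c) A bounded solution of $\mathrm{MA}(u)=\mu_{t,u}$ minimizes $D_t$. The minimizers of $D_1$ are the Fubini–Study metrics, that is, the metrics $n\log Q$ with $Q$ a positive definite Hermitian form on $\mathbb C^n$.

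For $t=1$, (c) is [BBGZ, Theorem D] together with the Bando–Mabuchi theorem in the form of [Be]. The proof of the first assertion is the same for $t<1$. Along a bounded geodesic $\mathcal E$ is affine, and $-f_u(t)$ is convex by Berndtsson's theorem [Be] applied to $\psi_0+tu$. At a solution the right derivative of $D_t$ is nonnegative.

**Lemma 1.5.** *Let $\Psi$ be a closed positive $(n-1,n-1)$-current on $Y$ with coefficients in $L^p$, $p>1$. Let $\Psi_0$ be a smooth form with $0\le\Psi_0\le\Psi$. Then every closed positive $(1,1)$-current $T$ satisfies*
$$\{T\}\cdot\{\Psi\}\ge\int_Y T\wedge\Psi_0\ge0 .$$

*Proof.* A local potential $v$ of $T$ lies in $L^q$ for every finite $q$. Hence $T\wedge\Psi=dd^c(v\Psi)$ is defined, and its integral is $\{T\}\cdot\{\Psi\}$. Regularizing $v$ by convolution gives $T\wedge\Psi\ge T\wedge\Psi_0$, Q.E.D.

## 2. The line bundle $P$

From here to the end of Lemma 5.1 we assume that $r\le L^n/n^n$ and that $Z$ is tame and superabundant. We fix $\varphi\in\mathcal C$ such that $e^{-\varphi}$ is integrable near $E$.

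The count in the next proof is close to the one used for a single point in [LZ].

**Lemma 2.1.** *$L^n=rn^n$, the line bundle $P$ is nef, and $P^n=0$.*

*Proof.* Suppose that $P$ is big, and let $\varphi'$ be a metric whose curvature is a Kähler current. By openness, Skoda's theorem and Hölder's inequality, the multiplier ideal of $(1-\varepsilon)\varphi+\varepsilon\varphi'$ is trivial along $E$ for small $\varepsilon>0$. Tensor (1) with this ideal. By Nadel's theorem every element of $\Sigma$ lifts, a contradiction. So $P$ is not big.

Let $a_{k,j}$ be the dimension of the image of $H^0(kL-jE)$ in $H^0(E,\mathcal O_E(j))$. Then
$$h^0(kP)=h^0(kL)-\sum_{0\le j<nk}a_{k,j},\qquad a_{k,j}\le r\binom{j+n-1}{n-1}.$$
Thus $h^0(kP)\ge (L^n-rn^n)k^n/n!+O(k^{n-1})$. It follows that $L^n=rn^n$ and $P^n=0$. The same count shows that $L-tE$ is big for $0\le t<n$.

Suppose that $P\cdot C<0$ for an irreducible curve $C$. Then $C\not\subset E$, and $C$ meets $E$ at some point $y$. Choose a rational $t<n$ with $(L-tE)\cdot C<0$. By [ELMNP, Proposition 2.8] there is $c\in(0,t)$ such that every member of $|k(L-tE)|$ has multiplicity at least $ck$ along $C$. So for $tk\le j<nk$ the forms counted by $a_{k,j}$ vanish to order at least $ck$ at $y$. This lowers the bound on each of these $a_{k,j}$ by a fixed positive multiple of $k^{n-1}$. Hence $P$ is big, a contradiction, Q.E.D.

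Fix a smooth metric of positive curvature on $L$. It induces a metric $\lambda$ on $P|_{Y\setminus E}$ whose curvature is a Kähler form there.

**Lemma 2.2.** *If $\psi\in\mathcal C$ is bounded near $E$, then it is bounded on $Y$.*

*Proof.* Take neighbourhoods $U'\Subset U$ of $E$ such that $\psi$ is bounded on $\overline U$. Choose $C$ with $\psi>\lambda-C$ on $\overline U\setminus U'$. The metric equal to $\psi$ on $U$ and to $\max(\psi,\lambda-C)$ off $U'$ is psh and bounded. Its Monge–Ampère mass is therefore $P^n=0$. So the open set $\{\psi<\lambda-C\}\setminus\overline{U'}$ is empty, Q.E.D.

## 3. A foliation transverse to $E$

By Lemma 2.1 the class $L+P=2P+nE$ is ample. Fix a Kähler form $\omega$ in this class, and put $c_n=i^{(n-1)^2}$. For a $P$-valued $(n-1)$-form $\theta$, let $\theta_E\in\Sigma$ be its pull-back to $E$. On each $E_i$ it is either zero or nowhere zero.

**Proposition 3.1.** *There is $\theta\in H^0(Y,\Omega_Y^{n-1}\otimes P\otimes\mathcal I(\varphi))$ with $\partial\theta=\partial\varphi\wedge\theta$ and $\theta_E\ne0$, such that the current*
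$$\Psi=c_n\,\theta\wedge\bar\theta\, e^{-\varphi}$$
*is closed and $P\cdot\Psi=0$. Moreover, $E_i\cdot\Psi=0$ whenever $\theta_E$ vanishes on $E_i$.*

*Proof.* Extend $\sigma\in\Sigma$ to a holomorphic section $\tilde\sigma$ of $K_Y+P+E$ near $E$, taking $\tilde\sigma=0$ near those $E_i$ on which $\sigma=0$. Let $\chi$ be a cut-off function with small support, equal to 1 near $E$. The form $\bar\partial\chi\wedge\tilde\sigma$ defines a class in $H^1(\mathcal O(K_Y+P)\otimes\mathcal I(\varphi))$ which lifts $\delta(\sigma)$ and does not depend on the choices. Let $\beta_\sigma$ be its multiple, by a universal constant, for which
$$\int_Y\beta_\sigma\wedge\eta=\int_E\sigma\wedge\eta \tag{2}$$
for every smooth $\bar\partial$-closed $(0,n-1)$-form $\eta$ with values in $-P$ defined near the support of $\chi$.

Let $\theta_\sigma$ be the form that Theorem 1.2 attaches to the class of $\beta_\sigma$. It depends linearly on $\sigma$. Define an endomorphism of $\Sigma$ by $A\sigma=n(\theta_\sigma)_E$.

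The form $\omega$ is cohomologous to $2\,dd^c\varphi+n[E]$, and $dd^c\varphi\wedge\theta_\sigma=0$. So for every global $\eta$ as above,
$$\int_E\sigma\wedge\eta=\int_Y\theta_\sigma\wedge\omega\wedge\eta=\int_EA\sigma\wedge\eta .$$
By Serre duality $\delta\circ(A-1)=0$. Since $\delta\neq0$, the map $A-1$ is not surjective, so it has a nonzero kernel. Choose $\sigma\ne0$ with $A\sigma=\sigma$ and put $\theta=\theta_\sigma$. Then $\theta_E=\sigma/n\neq 0$.

Where $\theta\ne0$, its kernel is a foliation by curves. Near such a point there are coordinates $(w,z)=(w_1,\dots,w_{n-1},z)$ and a frame of $P$ in which
$$\theta=dw_1\wedge\dots\wedge dw_{n-1}.$$
We call this an *adapted chart*. There the equation for $\theta$ says that $\partial\varphi/\partial z=0$, so $\varphi$ depends only on $w$. Hence $\Psi$ is closed off $\{\theta=0\}$. Its coefficients are integrable, so it is closed on $Y$ by the Skoda–El Mir theorem. By strong openness its coefficients lie in $L^p$ for some $p>1$.

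Let $I$ be the set of $i$ with $\sigma|_{E_i}\ne0$. For $i\in I$ the foliation is transverse to $E_i$. So a neighbourhood $U_i$ of $E_i$ has a holomorphic retraction $\rho\colon U_i\to E_i$ whose fibres are discs in the leaves. The form $\theta$ identifies $P|_{U_i}$ with $\rho^*(-K_{E_i})$. Under this identification $\varphi$ is pulled back from $E_i$, and $\Psi=\rho^*\mu$ for the finite measure $\mu=e^{-\varphi}$ on $E_i$. Representing the class of $E_i$ by a Thom form supported in $U_i$ gives $E_i\cdot\Psi=\mu(E_i)$.

We may assume that $\beta_\sigma$ is supported in these $U_i$. By the minimality in Theorem 1.2, $\theta\wedge\omega$ is orthogonal to $\beta_\sigma-\theta\wedge\omega$. This gives the first equality in
$$\omega\cdot\Psi=c_n\int_Y\beta_\sigma\wedge\bar\theta e^{-\varphi}=c_n\int_E\sigma\wedge\bar\theta e^{-\varphi}=n\sum_{i\in I}E_i\cdot\Psi .$$
The second equality is (2). It applies because on $U_i$ the form $\bar\theta e^{-\varphi}$ is pulled back from an integrable $(0,n-1)$-form on $E_i$, which is an $L^1$ limit of smooth ones.

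Since $\{\omega\}=2P+nE$, we obtain
$$2P\cdot\Psi+n\sum_{i\notin I}E_i\cdot\Psi=0 .$$
Every term is nonnegative by Lemma 1.5, Q.E.D.

We keep the notation $\theta$, $\Psi$, $I$, $U_i$, $\rho$.

**Lemma 3.2.** *In an adapted chart the weight of every $\psi\in\mathcal C$ depends only on $w$. If $\psi$ is bounded, then $\Psi_\psi=c_n\theta\wedge\bar\theta e^{-\psi}$ is closed, $P\cdot\Psi_\psi=0$, and $E_i\cdot\Psi_\psi=0$ for $i\notin I$.*

*Proof.* The current $\Psi$ dominates $c_n\theta\wedge\bar\theta e^{-\varphi_0}$ for some smooth metric $\varphi_0$. Since $P\cdot\Psi=0$, Lemma 1.5 gives $\partial^2\psi/\partial z\partial\bar z=0$.

The same holds for $\log(e^\psi+e^\varphi)\in\mathcal C$. So for almost every $w$, both $\psi(w,\cdot)$ and $\log(e^{\psi(w,\cdot)}+e^{\varphi(w)})$ are harmonic, and $\varphi(w)$ is finite. By strict convexity $\psi(w,\cdot)$ is constant. A psh function is determined by its values almost everywhere, so the first assertion follows.

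If $\psi$ is bounded, then $\Psi_\psi$ is closed by the argument used for $\Psi$, and $\Psi_\psi\le C\Psi$ for some $C$. Apply Lemma 1.5 to $\Psi_\psi$ and to $C\Psi-\Psi_\psi$, Q.E.D.

In particular, for $i\in I$ every $\psi\in\mathcal C$ is pulled back on $U_i$ from a psh metric on $-K_{E_i}$. Convergence in $\mathcal C$ therefore implies $L^1$ convergence on $E_i$.

## 4. A transverse Fubini–Study metric

The next proposition says that $\mathcal C$ is stable under the Ricci iteration of [Ru] on $E$. The passage to the limit in its proof is modelled on the mass concentration arguments of Demailly and Boucksom (see [Bo]).

**Proposition 4.1.** *We have $I=\{1,\dots,r\}$. Let $\psi\in\mathcal C$ be either bounded or equal to $\varphi$. Then there is a bounded $\psi'\in\mathcal C$, continuous near $E$, such that on each $E_i$ the measure $(dd^c\psi')^{n-1}$ is a constant multiple of $e^{-\psi}$.*

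*Proof.* Put $m=P^{n-1}\cdot\omega=rn^n$. Choose $\kappa>0$ such that $\Phi=\kappa\Psi_\psi$ satisfies $\omega\cdot\Phi=m$. The measure $\nu=\omega\wedge\Phi$ has an integrable density which is positive almost everywhere.

We have $(P+\varepsilon\omega)^n=n\varepsilon m+O(\varepsilon^2)$. Choose smooth positive volume forms $\nu_\varepsilon$ of mass $(P+\varepsilon\omega)^n/(n\varepsilon)$ which tend to $\nu$ in $L^1$ as $\varepsilon\to0$. By Yau's theorem there are Kähler forms $\omega_\varepsilon$ in the class $P+\varepsilon\omega$ with
$$\omega_\varepsilon^n=n\varepsilon\,\nu_\varepsilon .$$
Since $P\cdot\Phi=0$, the measures $\varepsilon^{-1}\omega_\varepsilon\wedge\Phi$ all have mass $m$.

Pass to a sequence along which these measures converge weakly, the densities of $\nu_\varepsilon$ converge almost everywhere, and $\omega_\varepsilon\to T=dd^c\psi'$ with $\psi'\in\mathcal C$. Let $a\nu$ be the absolutely continuous part of the limit measure. Then
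$$\int a\,d\nu\le m. \tag{3}$$

We claim that almost everywhere $a>0$ and
$$T_{ac}^{n-1}\ge a^{-1}\Phi. \tag{4}$$
Work in an adapted chart. Let $H_\varepsilon$ be the $w$-block of the matrix of $\omega_\varepsilon$, and let $h_\varepsilon$ be its $z\bar z$-entry. Let $g$ be the function such that a $(1,1)$-form in the variables $w$ with matrix $H$ has $(n-1)$-st power $(\det H/g)\Phi$. Let $N$, $N_\varepsilon$, $B_\varepsilon$ be the densities of $\nu$, $\nu_\varepsilon$, $\varepsilon^{-1}\omega_\varepsilon\wedge\Phi$ with respect to $(n-1)!$ times the Euclidean volume.

Then $B_\varepsilon=gh_\varepsilon/\varepsilon$. The determinant of $\omega_\varepsilon$ is $\varepsilon N_\varepsilon$, and by Fischer's inequality it is at most $h_\varepsilon\det H_\varepsilon$. Hence $B_\varepsilon\det H_\varepsilon\ge gN_\varepsilon$. For every constant positive definite Hermitian matrix $M$, the inequality of arithmetic and geometric means gives
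$$\operatorname{tr}(MH_\varepsilon)+\frac{B_\varepsilon}{\det M}\ge n\,(gN_\varepsilon)^{1/n}.$$
The left side is linear in $H_\varepsilon$ and $B_\varepsilon$. Pass to the weak limit, using Fatou's lemma on the right, and take absolutely continuous parts. By Lemma 3.2 the matrix of $T_{ac}$ consists of its $w$-block $H$. So almost everywhere
$$\operatorname{tr}(MH)+\frac{aN}{\det M}\ge n\,(gN)^{1/n}.$$
Taking the infimum over a countable dense set of $M$ gives $a\det H\ge g$, which is (4).

Apply Theorem 1.3(1) to $T+\varepsilon\omega$ and let $\varepsilon\to0$. This gives $\int T_{ac}^{n-1}\wedge\omega\le m$, so $\int a^{-1}d\nu\le m$ by (4). Together with (3) we get $\int(a+a^{-1}-2)\,d\nu\le0$. Hence $a=1$ almost everywhere, and comparing masses in (4) gives
$$T_{ac}^{n-1}=\Phi .$$

For $i\in I$ this says that $(dd^c\psi')_{ac}^{n-1}=\kappa e^{-\psi}$ on $E_i$. The mass of this measure is $E_i\cdot\Phi$, and it is at most $n^{n-1}$ by Theorem 1.3(1). On the other hand,
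$$n\sum_{i\in I}E_i\cdot\Phi=\omega\cdot\Phi=rn^n.$$
So $I=\{1,\dots,r\}$, and every mass equals $n^{n-1}$.

The non-pluripolar product dominates the power of the absolutely continuous part. Indeed, let $v$ be a local psh function on $E_i$, let $v_\eta$ be its convolutions, and let $G$ be the density of $(dd^cv)_{ac}^{n-1}$. By concavity of $\det^{1/(n-1)}$, the density of $(dd^cv_\eta)^{n-1}$ is at least $((G^{1/(n-1)})_\eta)^{n-1}$, which tends to $G$ in $L^1$. Since $v_\eta\ge v$, Bedford–Taylor continuity gives $(dd^c\max(v,-k))^{n-1}\ge \mathbf 1_{\{v>-k\}}G$ for every $k$.

Hence $\psi'|_{E_i}$ has full Monge–Ampère mass, and its measure is $\kappa e^{-\psi}$. This density is in $L^p$ for some $p>1$, by openness if $\psi=\varphi$. By 1.4(a), $\psi'$ is continuous on $E$, and so near $E$. By Lemma 2.2 it is bounded, Q.E.D.

We now follow Aubin's continuity path inside $\mathcal C$. As in the work of Bando and Mabuchi, the twisting prevents the solutions from escaping along the automorphism group.

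**Proposition 4.2.** *There is a bounded $\psi\in\mathcal C$ whose restriction to every $E_i$ is a Fubini–Study metric.*

*Proof.* By Proposition 4.1 there is a bounded $\psi_0\in\mathcal C$ which is continuous near $E$. We use it as the reference metric of 1.4 on each $E_i$. For $\psi\in\mathcal C$ put $u_i=(\psi-\psi_0)|_{E_i}$. Fix $t\in(\frac12,1)$.

*Step 1: the sum $\sum_iD_t(u_i)$ attains its minimum on the metrics in $\mathcal C$ of finite energy on $E$.*

Let $\sup u=0$ on $E_i$. By 1.4(c) the functional $D_1$ is bounded below, so $f_u(1)\le C-\mathcal E(u)$. Write $t=(1-s)t_0+s$, so that $0<s<t$. Convexity of $f_u$ and 1.4(b) give $f_u(t)\le C-s\mathcal E(u)$. Therefore
$$D_t(u)\ge(1-s/t)(-\mathcal E(u))-C .$$
Normalize a minimizing sequence by $\sup_Y(\psi-\psi_0)=0$. A subsequence converges in $\mathcal C$, and hence on every $E_i$. Along it the numbers $\sup u_i$ are bounded, and so are the energies. By 1.4(b) the limit $\psi_t$ is a minimizer.

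*Step 2: on each $E_i$ the potential $u$ of $\psi_t$ is continuous and satisfies $\mathrm{MA}(u)=\mu_{t,u}$.*

Apply Proposition 4.1 to the bounded metrics
$$t\max(\psi_t,\psi_0-k)+(1-t)\psi_0$$
and let $k\to\infty$. By 1.4(a), 1.4(b) and compactness, we obtain an element of $\mathcal C$ whose potential $u'$ on each $E_i$ solves $\mathrm{MA}(u')=\mu_{t,u}$. Jensen's inequality gives
$$f_{u'}(t)\ge f_u(t)-t\int(u'-u)\,d\mu_{t,u}.$$
So, by 1.4(a),
$$D_t(u')-D_t(u)\le\Big(\mathcal E(u)-\int u\,d\mu_{t,u}\Big)-\Big(\mathcal E(u')-\int u'\,d\mu_{t,u}\Big)\le0 .$$
As $\psi_t$ is a minimizer, equality holds on every $E_i$. Thus $u-u'$ is constant on each of them.

*Step 3: the energies stay bounded as $t\to1$.*

Work on one $E_i$, normalize $\sup u=0$, and write $f=f_u$. In this step the constants do not depend on $t$. Let $v$ be the potential of a fixed Fubini–Study metric. By Step 2 and 1.4(c),
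$$D_1(v)\le D_1(u)\le D_t(u)\le D_t(v)\le D_1(v)+C(1-t). \tag{5}$$
The second inequality holds because $f(t)/t\le f(1)$, and the last because $v$ is bounded. By convexity,
$$D_t(u)-D_1(u)=f(1)-\frac{f(t)}t\ge(1-t)\Big(f'(t)-\frac{f(t)}t\Big).$$
Hence $tf'(t)-f(t)\le C$. Using convexity once more,
$$t_0f'(t)\le f(t_0)+tf'(t)-f(t)\le C .$$
But $f'(t)=-\int u\,\mathrm{MA}(u)\ge-\mathcal E(u)$. This proves the bound.

Let $\psi\in\mathcal C$ be a limit of the normalized metrics $\psi_t$ as $t\to1$. By Step 3, 1.4(b) and (5), it minimizes $D_1$ on every $E_i$. So it is a Fubini–Study metric there. It is bounded by Lemma 2.2, Q.E.D.

## 5. Proof of Theorem 0.1

Let $\psi$ be as in Proposition 4.2. Let $B$ be the divisorial part of the zero scheme of $\theta$. Then $\theta$ comes from a section $\theta_1$ of $\Omega_Y^{n-1}\otimes P(-B)$ whose zero set $S$ has codimension at least 2. The kernel of $\theta_1$ is a regular foliation by curves on $Y\setminus S$. Both $B$ and $S$ are disjoint from $U=\bigcup U_i$.

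**Lemma 5.1.** *Every leaf in $Y\setminus S$ meets $E$, and $B=0$.*

*Proof.* In a flow box write $\theta=b(w,z)\,dw_1\wedge\dots\wedge dw_{n-1}$. By Lemma 3.2 the function $\psi-\log|b|^2$ is locally independent of $z$ where $b\ne0$. Since $\psi$ is bounded, on each plaque $b$ is either nowhere zero or identically zero. So $B\setminus S$ is a union of leaves. After a change of frame $b$ depends only on $w$, and then so does $\psi$. In particular $\psi$ is harmonic along every leaf.

Let $K$ be the union of the leaves that miss $E$. It is disjoint from $U$. Suppose that $K\neq\emptyset$. On $Y\setminus(U\cup S)$ consider
$$q=\lambda-\psi+\varepsilon\log\|\theta_1\|^2,$$
where the norm is smooth. This function is bounded above and tends to $-\infty$ at $S$. For small $\varepsilon>0$ there is $c>0$ such that $dd^cq\ge c\,\omega$ along the leaves of $K$.

Take $y_j\in K$ with $q(y_j)\to\sup_Kq$. A subsequence converges to a point outside $S$. In a flow box around that point, the plaque through $y_j$ contains a disc of fixed radius centred at $y_j$. The mean of $q$ on its boundary exceeds $q(y_j)$ by a fixed positive amount. These discs lie in $K$, a contradiction. So $K$ is empty. Since $B\setminus S\subset K$, we get $B=0$, Q.E.D.

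**5.2.** *Proof that 1 implies 2.* We develop the transverse structure, as is done for foliations of codimension one in [To].

Given a local frame of $P$, call a holomorphic germ $s$ with values in $\mathbb C^n\setminus\{0\}$ *good* if

- the weight of $\psi$ is $n\log|s|^2$, and
- the map $[s]$ to $\mathbb P^{n-1}$ is a submersion which is constant along the leaves.

A change of frame multiplies good germs by an $n$-th root of a unit. Good germs exist at the points of $E$ by Proposition 4.2. If $s$ is good at $(w_0,z_0)$ in an adapted chart, then $(w,z)\mapsto s(w,z_0)$ is good along the whole plaque. By Lemma 5.1, good germs exist at every point of $Y\setminus S$.

The components of a good germ are linearly independent. Polarizing the identity $|s|^2=|s'|^2$ shows that two good germs for the same frame differ by a unique constant unitary matrix.

Identify $Y\setminus(E\cup S)$ with an open set $X^\circ\subset X$, and $P$ with $L$ on it. The complement of $X^\circ$ has codimension at least 2. Cover $X$ by coordinate balls $O_\alpha$ on which $L$ is trivial, with transition functions $g_{\alpha\beta}$. Each $O_\alpha\cap X^\circ$ is simply connected, so it carries a single-valued good map $s_\alpha$. By Hartogs' theorem $s_\alpha$ extends to $O_\alpha$.

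Locally on $O_\alpha\cap O_\beta$ we have
$$s_\alpha=G_{\alpha\beta}\,s_\beta,\qquad G_{\alpha\beta}=g_{\alpha\beta}^{1/n}\,U_{\alpha\beta},$$
with $U_{\alpha\beta}$ constant and unitary. The matrix $G_{\alpha\beta}$ is uniquely determined by these conditions, so it satisfies the cocycle identity. It defines a unitary projectively flat bundle $V$ on $X$, with a section $s$.

The expression
$$\sum_j(-1)^js_j\,ds_1\wedge\dots\wedge\widehat{ds_j}\wedge\dots\wedge ds_n$$
is multiplied by $\det G_{\alpha\beta}$ under a change of chart. So it is an $(n-1)$-form with values in $\det V$. On $X^\circ$ it has no zeros and has the same kernel as $\theta$. Hence $\det V\simeq L$ on $X^\circ$, and therefore on $X$.

Finally, $\psi$ is a bounded metric on $P=L-nE$. So $|\pi^*s|$ is locally comparable with the absolute value of an equation of $E$. Thus $s$ vanishes exactly on $Z$, and near $x_i$ the norm $|s|$ is comparable with the distance to $x_i$. The zeros are therefore simple.

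**5.3.** *Proof that 2 implies 1.* The rational Chern class of $V$ is $(1+L/n)^n$, so $r=c_n(V)=L^n/n^n$. By the residue theorem [GH], a section of $K_X+L$ which vanishes at $x_2,\dots,x_r$ also vanishes at $x_1$. So $Z$ is superabundant.

Choose trivializations of $V$ whose transition matrices are scalar functions times constant unitary matrices. The weights $n\log|s_\alpha|^2$ define a psh metric on $L$. It induces a smooth semipositive metric on $P$. So $Z$ is tame, Q.E.D.

## 6. Adjoint and pluricanonical systems

**6.1.** *Proof of Theorem 0.2.* Let $Z$ be superabundant. If $W'\subset Y$ is the strict transform of a subvariety $W$ of dimension $d>0$, then
$$P^d\cdot W'=L^d\cdot W-n^d\sum_i\operatorname{mult}_{x_i}W .$$
Moreover $P|_E$ is ample. So $P$ is nef and has positive degree on every proper subvariety of $Y$. If $P^n>0$, then $H^1(K_Y+P)=0$ by the Kawamata–Viehweg theorem, which is impossible. Hence $P^n=0$.

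Since $P$ is nef, it has a psh metric. By Theorem 1.3(2) all its Lelong numbers vanish. By Skoda's theorem its multiplier ideal is trivial. So $Z$ is tame, and Theorem 0.1 gives $V$ and $s$. The converse was proved in 5.3.

Suppose that the representation is reducible. Then $V=V'\oplus V''$ and $s=(s',s'')$, where $V''$ has rank $d$, $0<d<n$, and rational Chern class $(1+L/n)^d$. Let $W$ be the component of $\{s'=0\}$ through $x_1$. It has dimension $d$ and is smooth along $Z\cap W$. The section $s''|_W$ vanishes exactly on $Z\cap W$, with simple zeros. Hence $\#(Z\cap W)=L^d\cdot W/n^d$, contrary to the hypothesis.

Suppose that the image is finite. On a finite étale cover of $Y$, the section $s$ defines a morphism to $\mathbb P^{n-1}$ which pulls $\mathcal O(n)$ back to $P$. A fibre gives a curve of $P$-degree zero, again a contradiction, Q.E.D.

**6.2.** *Proof of Theorem 0.3.* The strict transform of $D$ lies in $|kP|$ and is smooth along $E$. Let $F'$ be its equation. As $k\geq 2$, the metric $\frac1k\log|F'|^2$ has trivial multiplier ideal along $E$. So $Z$ is tame, and Theorem 0.1 applies. Since $X$ is simply connected, $V\simeq H^{\oplus n}$ with $nH\simeq L$. This proves the first assertion.

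The sections $s_j$ define a morphism $Y\to\mathbb P^{n-1}$. Its general fibre is smooth and is isomorphic to an intersection of $n-1$ ample divisors of $X$. So it is an irreducible curve, and it has $P$-degree zero.

Let $F$ be the equation of $D$. The rational function $F/s_1^{nk}$ has no poles on a general fibre, so it comes from $\mathbb P^{n-1}$. There its only pole is the hyperplane $s_1=0$, with order at most $nk$. Hence $F$ is a form of degree $nk$ in $s_1,\dots,s_n$, Q.E.D.

Taking $L=(m-1)K_X$ in Theorem 0.2 gives the following statement on pluricanonical systems. For $n=2$, the pairs $(m,r)=(2,1)$ and $(3,2)$ give the borderline values $K^2=4$ and $K^2=2$ studied in [Ko] and [La].

**Corollary 6.3.** *Let $K_X$ be ample, let $m\ge2$, and let $(m-1)^nK_X^n\ge rn^n$. Suppose that $r$ points $x_1,\dots,x_r$ do not impose independent conditions on $|mK_X|$. Then one of the following holds:*

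1. *Some subvariety $W$ of dimension $d$, $0<d<n$, satisfies $(m-1)^dK_X^d\cdot W\le n^d\sum_i\operatorname{mult}_{x_i}W$.*
2. *$(m-1)^nK_X^n=rn^n$, and $\pi_1(X)$ has an irreducible representation in $\mathrm{PU}(n)$ with infinite image. The points are the zeros of a section of a corresponding bundle with determinant $(m-1)K_X$.*

**6.4.** *Examples.*

(1) Let $\mathcal F$ be any flat unitary bundle of rank $n$, and let $H$ be sufficiently ample. The zeros of a general section of $\mathcal F\otimes H$ satisfy the conditions of Theorem 0.1 for $L=nH+\det\mathcal F$. So every representation of $\pi_1(X)$ in $\mathrm U(n)$ occurs.

(2) Let $X$ be the $n$-th symmetric product of a smooth curve $C$. For $p\in C$ let $X_p$ be the ample divisor of the cycles containing $p$. For distinct points $p_1,\dots,p_n$, the bundle $V=\bigoplus\mathcal O(X_{p_j})$ is unitary projectively flat. Its canonical section has a single simple zero, at $p_1+\dots+p_n$. So base points with $L^n=n^n$ occur in every dimension.

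(3) In (2) let $n=2$, let $C$ be elliptic, and take $L=2X_p$ and $Z=\{2p\}$. The only member of $|K_X+L|$ is the Albanese fibre through $2p$, so $Z$ is superabundant. Also $P$ is nef, being twice a curve of square zero.

However, condition 2 of Theorem 0.1 fails. An irreducible representation of $\pi_1(X)=\mathbb Z^2$ in $\mathrm{PU}(2)$ has $w_2\ne0$, whereas $L$ is even. A reducible one would write $Z$ as a transverse intersection $X_q\cap X_{q'}=\{q+q'\}$ with $q\ne q'$. So $Z$ is not tame.

By the last example, tameness cannot be replaced by nefness of $P$ in Theorem 0.1. We expect that the only change needed is to allow non-split extensions. The method above does not prove this, because Theorem 1.2 is false for nef line bundles if the multiplier ideal is omitted ([DPS, 2.5]).

**Conjecture 6.5.** *If $P$ is nef and $Z$ is superabundant, then $Z$ is the zero scheme of a section of a bundle of rank $n$ with determinant $L$ which is a successive extension of unitary projectively flat bundles $V_j$ with $c_1(V_j)\equiv(\operatorname{rk}V_j/n)L$.*
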